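\documentclass[pra,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact dimer ground states and long-lived dynamical localization of interacting spin-orbit coupled bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical localization of attractive spin-orbit coupled bosons in a shaken optical lattice with a modulated Zeeman field is studied beyond the mean-field and time-averaging approximations. Abdullaev and Salerno found, from an ansatz compared with numerics, that at the flat band points of the averaged mean-field equations the ground state occupies one dimer. We prove that this holds when the interspecies attraction $g$ is below a critical value, for which we give an exact formula, and that above this value the ground state occupies two dimers. The same alternative is proved for the quantum problem with any number $N\ge2$ of atoms. Its one-dimer phase contains all $g\le\sqrt{g_1g_2}$, where $g_1,g_2$ are the intraspecies attractions. In this range the localization survives in the non-averaged many-body dynamics: the fraction of atoms leaving the dimer is $O(\eps+te^{-cN})$ up to times $e^{c\omega}$, uniformly in $N$, where $\omega$ is the driving frequency and $\eps$ is $1/\omega$ plus the detuning from a flat band point. For the non-averaged mean-field equations we also construct exact solutions that stay localized for all times.
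\end{abstract}
\maketitle

\section{Introduction}

Periodic driving is a standard tool for controlling the transport of ultracold atoms \cite{Eckardt}. Its simplest effect is dynamical localization (DL): a harmonic force stops the spreading of a particle on a tight-binding chain when its amplitude, in units of the frequency, is a zero of the Bessel function $J_0$ \cite{DK}. The effect has been observed with Bose-Einstein condensates in shaken optical lattices \cite{Lignier}.

Spin-orbit coupling (SOC) adds spin-flipping channels to the tunneling. Abdullaev and Salerno \cite{AS} showed that, after averaging over a fast drive, shaking and a Zeeman modulation together can close all channels but one. At these DL points the bands are flat and the chain splits into dimers. For attractive interactions they obtained one-dimer solutions of the averaged mean-field equations. They identified these with the ground state by comparison with a numerical solution at equal coupling constants, and observed approximate agreement near the DL points.

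Later work has treated multiphoton resonances and second-order tunneling of a single atom in this system \cite{Luo}. For static flat band lattices there are results on compact nonlinear modes and their stability \cite{Gligoric,DMF,Shi}, on nonlinear and quantum caging \cite{caging,qcaging}, and on repulsive ground states at finite density \cite{Kim}. In particular, it is known that density-density interactions between decoupled cells conserve the population of each cell \cite{qcaging,MBFBL}. These conservation laws do not say how the ground state distributes the atoms among the cells, and they are broken at finite driving frequency. To our knowledge, neither the ground state problem nor the finite-frequency problem has been solved for the interacting system of Ref.~\cite{AS}.

The aim of this paper is to solve both, for attractive intraspecies interactions. We find that the mean-field ground state occupies one dimer below a critical interspecies attraction and two dimers above it (statement A). The conclusion of Ref.~\cite{AS} is thus proved for the couplings used there, but fails in general. We extend the result to the quantum problem for every atom number (statement B). We then remove the averaging and the exact tuning, and show that the localization lasts for times exponentially long in the smaller of the frequency and the atom number (statement C). In mean field there are exact solutions for which it lasts forever (statement D). All derivations are analytical.

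The paper is organized as follows. Section II fixes the model. Sections III and IV treat the mean-field and quantum ground states, Secs.~V and VI treat the non-averaged dynamics, and Sec.~VII discusses the scope of the results.

\section{Model and averaged equations}

The mean-field model of Ref.~\cite{AS} is
\begin{equation}\label{lab}
\begin{split}
i\dot u_n&=-\Gamma(u_{n+1}+u_{n-1})+\tfrac{i\sigma}{2}(v_{n+1}-v_{n-1})+[nf(t)+\Omega(t)]u_n-(g_1|u_n|^2+g|v_n|^2)u_n,\\
i\dot v_n&=-\Gamma(v_{n+1}+v_{n-1})+\tfrac{i\sigma}{2}(u_{n+1}-u_{n-1})+[nf(t)-\Omega(t)]v_n-(g|u_n|^2+g_2|v_n|^2)v_n,
\end{split}
\end{equation}
with $n\in\mathbb Z$, $f=\omega\chi\cos\omega t$, $\Omega=\Omega_0+\frac12\omega\eta\cos\omega t$, and period $T=2\pi/\omega$. The norm is set to one. Our $g_1,g_2,g$ are minus the couplings $\gamma_1,\gamma_2,\gamma$ of that paper. We assume throughout that $g_1,g_2>0$, while $g$ may have either sign.

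Put $\zeta=\sin\omega t$, $u_n=U_ne^{-i(\chi n+\eta/2)\zeta}$ and $v_n=V_ne^{-i(\chi n-\eta/2)\zeta}$. This leaves all densities unchanged and gives, without approximation,
\begin{equation}\label{rot}
\begin{split}
i\dot U_n={}&-\Gamma(e^{-i\chi\zeta}U_{n+1}+e^{i\chi\zeta}U_{n-1})+\tfrac{i\sigma}{2}(e^{i(\eta-\chi)\zeta}V_{n+1}-e^{i(\eta+\chi)\zeta}V_{n-1})\\
&+\Omega_0U_n-(g_1|U_n|^2+g|V_n|^2)U_n .
\end{split}
\end{equation}
The equation for $V_n$ follows by $U\leftrightarrow V$, $\eta\to-\eta$, $\Omega_0\to-\Omega_0$, $g_1\to g_2$. We write $\psi=(U,V)$ and denote the linear part by $h(t)$. It satisfies $\|h(t)\|\le2|\Gamma|+|\sigma|+|\Omega_0|$.

Averaging replaces each $e^{iz\zeta}$ by $J_0(z)$. We fix a DL point $(\chi_0,\eta_0)$ with
\begin{equation}
J_0(\chi_0)=J_0(\eta_0+\chi_0)=0,\qquad \kappa\equiv\tfrac12|\sigma J_0(\eta_0-\chi_0)|>0 .
\end{equation}
The other family of DL points is obtained by the reflection $n\to-n$. Dimer $j$ consists of the orbitals $(j,\uparrow)$ and $(j,\downarrow)$, with amplitudes $a_j=U_j$ and $b_j=-i\,{\rm sgn}[\sigma J_0(\eta_0-\chi_0)]V_{j+1}$. The averaged energy at the DL point is
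\begin{equation}\label{energy}
\cE=\sum_j\Big[\Omega_0(|a_j|^2-|b_j|^2)-2\kappa\,{\rm Re}(a_j^*b_j)-\frac{g_1}{2}|a_j|^4-\frac{g_2}{2}|b_j|^4-g|b_j|^2|a_{j+1}|^2\Big].
\end{equation}
A mean-field ground state is a minimizer of $\cE$ at unit norm.

The quantum model is the two-component Bose-Hubbard chain. For $N\ge2$ atoms, in the same rotating frame, it reads
\begin{equation}\label{HN}
H(t)=\sum_{i=1}^Nh_i(t)-\frac1{N-1}\sum_{i<l}W_{il}.
\end{equation}
Here $W_{il}$ vanishes unless atoms $i$ and $l$ are on the same lattice site. It then equals $g_1$, $g_2$ or $g$ for spins $\uparrow\uparrow$, $\downarrow\downarrow$ or $\uparrow\downarrow$. We denote by $\bar H$ the average of $H(t)$ at the DL point. It commutes with the number $N_j$ of atoms on each dimer, and its expectation in the state $\psi^{\otimes N}$ is $N\cE(\psi)$.

\section{SOC dimer ground states: mean-field case}

A state on a single dimer, with $|a|^2=x$, $|b|^2=1-x$ and equal phases, has energy
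\begin{equation}
\cE_1(x)=\Omega_0(2x-1)-2\kappa\sqrt{x(1-x)}-\tfrac12q(x),\qquad q(x)=g_1x^2+g_2(1-x)^2 .
\end{equation}
Let $\cE_*=\min_{[0,1]}\cE_1$ and $r(x)=\sqrt{\cE_1(x)-\cE_*}$. Since $\kappa>0$, the minimum is not at an endpoint. Define
\begin{equation}\label{gc}
D(x,y)=\frac{q(x)+q(y)}2+[r(x)+r(y)]^2,\qquad
g_c=\min_{0\le x<1,\ 0<y\le1}\frac{D(x,y)}{(1-x)y}.
\end{equation}
The minimum exists because $D$ is continuous and positive on $[0,1]^2$. We write $m_j=|a_j|^2+|b_j|^2$.

\medskip
{\bf A.} {\it Ground states exist, and each occupies one dimer or two adjacent dimers. For $g>g_c$ each occupies two dimers. For $g<g_c$ each occupies one dimer, and there is $\delta_0>0$ such that every state of unit norm satisfies
\begin{equation}\label{mfgap}
\cE(\psi)\ge\cE_*+\delta_0\sum_{j<l}m_jm_l .
\end{equation}
Moreover, $g_c>\sqrt{g_1g_2}$.}
\medskip

The proof uses a mass-transfer argument that goes back to Motzkin and Straus \cite{MS}. Taking all amplitudes nonnegative cannot increase $\cE$, so we do so and put $|a_j|^2=m_jx_j$. Using $\sum_jm_j=1$ we obtain
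\begin{equation}\label{identity}
\cE-\cE_*=\sum_jm_jr(x_j)^2+\sum_{j<l}m_jm_l\frac{q(x_j)+q(x_l)}2-g\sum_jm_jm_{j+1}(1-x_j)x_{j+1}.
\end{equation}
Let $j$ and $l$ be occupied, nonadjacent dimers. Replace $(m_j,m_l)$ by $(m_j+\tau,m_l-\tau)$, keeping all the $x$'s fixed. The energy is a quadratic polynomial in $\tau$ with leading coefficient $-[q(x_j)+q(x_l)]/2<0$. It is therefore strictly lowered by moving all the mass of one of the two dimers to the other. Hence no ground state occupies nonadjacent dimers.

Repeating the move reduces any finitely supported state to one on at most two adjacent dimers. Finitely supported states are dense and $\cE$ is continuous. So the infimum of $\cE$ equals its minimum on two adjacent dimers, and it is attained.

For two adjacent dimers with masses $m,1-m$ and fractions $x,y$, Eq.~(\ref{identity}) becomes
\begin{equation}\label{two}
\cE-\cE_*=[m\,r(x)-(1-m)r(y)]^2+m(1-m)[D(x,y)-g(1-x)y].
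\end{equation}
If $g>g_c$, the last bracket is negative for some $x,y$. The function $r$ has finitely many zeros, so after a small change of $x,y$ we may assume $r(x),r(y)>0$. Some $m\in(0,1)$ then makes the square vanish. This gives $\cE<\cE_*$, so no ground state lies on one dimer.

If $g<g_c$, the last bracket is positive on $[0,1]^2$. Let $\delta_0$ be the smaller of its minimum and $\min q$. The functional $\cE-\delta_0\sum_{j<l}m_jm_l$ is still concave under the transfers above, and by Eq.~(\ref{two}) it is at least $\cE_*$ on two adjacent dimers. This proves Eq.~(\ref{mfgap}), and hence that ground states lie on one dimer.

Finally, $g_2(1-x)^2+g_1y^2\ge2\sqrt{g_1g_2}(1-x)y$ gives
\[
D(x,y)-\sqrt{g_1g_2}\,(1-x)y\ge\tfrac12[g_1x^2+g_2(1-y)^2]+r(x)^2 .
\]
The right side is positive because $r(0)>0$. Hence $g_c>\sqrt{g_1g_2}$, and A is proved.

The last bound is sharp for symmetric mixtures at small $\kappa$. If $g_1=g_2=g_0$ and $\Omega_0=0$, then $r(0)^2=r(1)^2\le\kappa$, and the choice $x=0$, $y=1$ gives
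\begin{equation}\label{sharp}
g_0<g_c\le g_0+4\kappa .
\end{equation}

\section{SOC dimer ground states: quantum case}

For $N$ atoms the state inside a dimer is correlated, and it cannot be held fixed while atoms are transferred. We replace the argument of Sec.~III by a reflection between two atoms, adapting the method of Kennedy, Lieb and Shastry \cite{KLS} and of Lieb \cite{Lieb}. Let $E_N$ be the lowest eigenvalue of $\bar H$ with all atoms on one dimer. It does not depend on $g$.

\medskip
{\bf B.} {\it For every $N\ge2$ and every $g$, the ground space of $\bar H$ is spanned by states occupying one dimer or two adjacent dimers. If $g\le\sqrt{g_1g_2}$, then
\begin{equation}\label{qgap}
\bar H\ge E_N+\frac{\delta}{N-1}\sum_{j<l}N_jN_l,\qquad
\delta=\frac{g_1+g_2}{2}\Big(\frac{\kappa^2}{4\kappa^2+\Delta^2}\Big)^2,
\end{equation}
with $\Delta=2|\Omega_0|+\max(g_1,g_2)$. In this case the ground space is spanned by one state per dimer, with all $N$ atoms on that dimer.}
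\medskip

We first treat the atoms as distinguishable. The dimer of each atom is conserved, so $\bar H$ is a direct sum of real $2^N\times2^N$ blocks acting on the spins. Only finitely many different blocks occur, so the ground energy is attained. Each block is irreducible, with off-diagonal entries $0$ or $-\kappa$. By the Perron-Frobenius theorem its lowest eigenvector is unique and positive, and it survives symmetrization. The lowest eigenvalue of a block is thus the lowest bosonic energy with the given numbers $N_j$.

Fix the dimers of atoms $3,\dots,N$ and choose two dimers $A<B$. Let $E_{AB}$ be the lowest energy with atom 1 on $A$ and atom 2 on $B$, and define $E_{AA}$ and $E_{BB}$ likewise. Assume either that $A$ and $B$ are nonadjacent, or that $0\le g\le\sqrt{g_1g_2}$.

On the four orbitals $(A,\uparrow),(A,\downarrow),(B,\uparrow),(B,\downarrow)$ the interaction kernel is
\[
W=(g_1)\oplus\begin{pmatrix}g_2&g'\\ g'&g_1\end{pmatrix}\oplus(g_2),
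\]
where $g'=g$ for adjacent dimers and $g'=0$ otherwise. It is positive semidefinite, so $W(o,o')=\sum_\alpha w_\alpha(o)w_\alpha(o')$ with real $w_\alpha$. We choose this decomposition block by block. Let $L_\alpha$ and $R_\alpha$ be the diagonal $2\times2$ matrices formed from $w_\alpha$ on $A$ and on $B$.

Write the normalized ground state of the $AB$ block as a family of real $2\times2$ matrices $M_\rho$. Rows and columns label the spins of atoms 1 and 2, and $\rho$ labels the remaining spins. Then
\begin{equation}\label{EAB}
\begin{split}
E_{AB}={}&\sum_\rho\Tr(K^A_\rho M_\rho M_\rho^T+K^B_\rho M_\rho^TM_\rho)-\kappa\sum_{\rho\sim\rho'}\Tr(M_\rho^TM_{\rho'})\\
&-\frac1{N-1}\sum_{\rho,\alpha}\Tr(M_\rho^TL_\alpha M_\rho R_\alpha).
\end{split}
\end{equation}
Here $\rho\sim\rho'$ runs over ordered pairs differing by one spin flip. The symmetric matrix $K^A_\rho$ contains the one-body energy of an atom on $A$, its interaction with atoms $3,\dots,N$, and half of the diagonal energy of those atoms. The matrix $K^B_\rho$ is defined in the same way.

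As trial states for the $AA$ and $BB$ blocks we take
\[
X_\rho=(M_\rho M_\rho^T)^{1/2},\qquad Y_\rho=(M_\rho^TM_\rho)^{1/2}.
\]
Both are normalized. For real $M,M'$ with associated matrices $X,Y$ and $X',Y'$, and for real symmetric $L,R$, one has
\begin{equation}\label{kls}
2\Tr(M^TLM'R)\le\Tr(XLX'L)+\Tr(YRY'R).
\end{equation}
Indeed, the polar decomposition gives $M=X^{1/2}OY^{1/2}$ with $O$ orthogonal, and similarly for $M'$. The left side is then $2\Tr(FG)$ with $F=O^TX^{1/2}LX'^{1/2}O'$ and $G=Y'^{1/2}RY^{1/2}$. The right side is $\Tr(F^TF)+\Tr(G^TG)$.

Now add the two trial energies and subtract $2E_{AB}$. The terms containing $K^A$ and $K^B$ cancel. The terms with $\kappa$ are nonpositive by Eq.~(\ref{kls}) with $L=R=1$. The contribution of each $\alpha$ is nonpositive by Eq.~(\ref{kls}) with $M'=M$. We keep only the two outer blocks of $W$, for which $R_\alpha=0$ or $L_\alpha=0$, and obtain
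\[
E_{AA}+E_{BB}-2E_{AB}\le-\frac1{N-1}\sum_\rho\big[g_1(X_\rho)_{\uparrow\uparrow}^2+g_2(Y_\rho)_{\downarrow\downarrow}^2\big].
\]
Let $p_1=\sum_\rho(X_\rho^2)_{\uparrow\uparrow}$ be the probability that atom 1 has spin up, and $p_2$ the probability that atom 2 has spin down. Since $X^2\le(\Tr X^2)^{1/2}X$, the Cauchy-Schwarz inequality gives
\[
\sum_\rho(X_\rho)_{\uparrow\uparrow}^2\ge\sum_\rho\frac{[(X_\rho^2)_{\uparrow\uparrow}]^2}{\Tr X_\rho^2}\ge p_1^2 .
\]
The same estimate applies to $Y$. Therefore
\begin{equation}\label{exchange}
E_{AA}+E_{BB}-2E_{AB}\le-\frac{g_1p_1^2+g_2p_2^2}{N-1}<0 .
\end{equation}
In particular, a block with two nonadjacent occupied dimers never has the lowest energy. This proves the first assertion of B.

Next let $0\le g\le\sqrt{g_1g_2}$, so that Eq.~(\ref{exchange}) holds for all pairs of dimers. Split the ground state according to the spin of atom 1. The eigenvalue equation becomes
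\[
(H_\uparrow-E_{AB})\Psi_\uparrow=\kappa\Psi_\downarrow,\qquad (H_\downarrow-E_{AB})\Psi_\downarrow=\kappa\Psi_\uparrow,
\]
with $\|H_\uparrow-H_\downarrow\|\le\Delta$. Multiplying these equations by $\Psi_\downarrow$ and $\Psi_\uparrow$ and subtracting gives $\kappa|1-2p_1|\le\Delta\sqrt{p_1(1-p_1)}$. Hence
\[
p_1\ge p_1(1-p_1)\ge\frac{\kappa^2}{4\kappa^2+\Delta^2},
\]
and the same holds for $p_2$. The left side of Eq.~(\ref{exchange}) is thus at most $-2\delta/(N-1)$.

That left side is the second difference of the block energy in $N_A$ at fixed $N_A+N_B$. The corresponding second difference of $\sum_{j<l}N_jN_l$ is $-2$. Therefore the block energy minus $\delta\sum_{j<l}N_jN_l/(N-1)$ is concave under every transfer between two dimers. Merging occupied dimers one pair at a time shows that it is at least $E_N$, which is Eq.~(\ref{qgap}). For $g<0$ the operator $\bar H$ is bounded below by its value at $g=0$, so Eq.~(\ref{qgap}) holds as well. This completes the proof of B.

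The energies of the blocks on two adjacent dimers decrease strictly and continuously with $g$, and tend to $-\infty$. Hence there is a single threshold $g_c(N)>\sqrt{g_1g_2}$, with one-dimer ground states below it and two-dimer ground states above it.

The bounds (\ref{sharp}) also hold for $g_c(N)$. For $g_1=g_2=g_0$ and $\Omega_0=0$ one has $E_N\ge-N(\kappa+g_0/2)$. Placing $\lfloor N/2\rfloor$ atoms in $(0,\downarrow)$ and the rest in $(1,\uparrow)$ gives energy at most $-N[g_0/2+(g-g_0)/4]$ when $g\ge g_0$. This is lower as soon as $g>g_0+4\kappa$.

\section{SOC dynamical localization: finite frequency}

We now return to the non-averaged Eqs.~(\ref{rot}) and (\ref{HN}), which do not conserve the dimer populations. We also allow a detuning from the DL point, and put
\begin{equation}
\eps=\omega^{-1}+|\chi-\chi_0|+|\eta-\eta_0| .
\end{equation}
Below, $c,C,\eps_0$ denote positive constants that depend only on $\Gamma,\sigma,\Omega_0,g_1,g_2,g$ and the DL point. They do not depend on $N$.

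\medskip
{\bf C.} {\it Let $\eps\le\eps_0$ and $0\le t\le e^{c\omega}$.

(i) If $g<g_c$, every unit-norm solution of Eq.~(\ref{rot}) with $\cE(\psi(0))\le\cE_*+\eps$ and $m_0(0)\ge1/2$ satisfies $1-m_0(t)\le C\eps$.

(ii) Let $g\le\sqrt{g_1g_2}$ and $N\ge2$. Let $\Psi(0)$ be a normalized state with all atoms on dimer $0$, lying in the spectral subspace $\bar H\le E_N+N\eps$; the ground state on that dimer is an example. Then the evolution under Eq.~(\ref{HN}) satisfies
\begin{equation}\label{main}
\langle\Psi(t)|\,1-N_0/N\,|\Psi(t)\rangle\le C(\eps+te^{-cN}).
\end{equation}}

\subsection{An almost conserved energy}

We use Neishtadt's iterated averaging \cite{Neishtadt}, with norms of the kind used for Floquet prethermalization \cite{ADHH} (see also Ref.~\cite{MKS}). We include the derivation because it must cover both models and be uniform in $N$.

In the quantum case, write an operator as $F=\sum_SF_S$, where $F_S$ acts only on the atoms in a nonempty set $S\subset\{1,\dots,N\}$. Define
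\[
\|F\|_a=\inf\,\max_i\sum_{S\ni i}e^{a|S|}\|F_S\|,\qquad\{F,G\}=i[G,F],
\]
with the infimum over all such decompositions. Then $\|F\|\le N\|F\|_0$.

In the mean-field case, consider functions $F(\psi)=\sum_{k\ge1}\langle\psi^{\otimes k},F_k\psi^{\otimes k}\rangle$, with $F_k$ bounded on the symmetric subspace. Define $\|F\|_a=\sum_kke^{ak}\|F_k\|$ and let $\{\cdot,\cdot\}$ be the Poisson bracket. Then $|F(\psi)|\le\|F\|_0$ at unit norm. In this subsection $H(t)$ denotes the Hamiltonian of either model. In both cases the time derivative of an observable along the motion is $\partial_tF+\{F,H\}$.

For $0<d\le a$ one has, in both cases,
\begin{equation}\label{bracket}
\|\{F,G\}\|_{a-d}\le\frac4{ed}\|F\|_a\|G\|_a .
\end{equation}
In the quantum case only overlapping sets contribute, each pair with norm at most $2\|F_S\|\|G_{S'}\|$. If $i\in S$, the sum over $S'$ meeting $S$ costs a factor $|S|\le e^{d|S|}/(ed)$, and the case $i\in S'$ is symmetric. In the mean-field case the bracket of terms of degrees $k$ and $l$ has degree $k+l-1$ and norm at most $2kl\|F_k\|\|G_l\|$, and the same estimate applies.

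Put $\mathcal L_GF=\{F,G\}$. Applying Eq.~(\ref{bracket}) $k$ times with step $d/k$ gives $\|\mathcal L_G^kF\|_{a-d}\le k!\,(4\|G\|_a/d)^k\|F\|_a$. Hence
\begin{equation}\label{lie}
\|e^{s\mathcal L_G}F-F\|_{a-d}\le\frac{8\|G\|_a}{d}\|F\|_a\qquad\text{if }|s|\le1,\quad 8\|G\|_a\le d .
\end{equation}

The Hamiltonian has only one- and two-body terms, so $\|H(t)\|_7\le\Lambda$ with $\Lambda$ independent of $N,\omega,\chi,\eta$. In what follows, norms of periodic quantities include the supremum over $t$. Start from $H_0=H$. Split $H_k=Z_k+P_k$, where $Z_k$ is the time average, and set
\[
G_k(t)=\int_0^tP_k\,dt',\qquad\mathcal L_k=\mathcal L_{G_k},\qquad
H_{k+1}=e^{\mathcal L_k}H_k-\int_0^1e^{s\mathcal L_k}P_k\,ds .
\]
Since $e^{\mathcal L_k}$ preserves brackets, Duhamel's formula for $\partial_te^{\mathcal L_k}$ gives
\begin{equation}\label{conj}
e^{\mathcal L_k}\big(\partial_tF+\{F,H_k\}\big)=\partial_t(e^{\mathcal L_k}F)+\{e^{\mathcal L_k}F,H_{k+1}\}.
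\end{equation}

Let $k_*=\lfloor1/(192\Lambda T)\rfloor$, $d_0=1$, and $d_k=1/k_*$ for $1\le k\le k_*$. Set $a_0=7$, $a_{k+1}=a_k-d_k$ and $\pi_k=\|P_k\|_{a_k}$. Suppose $\|H_k\|_{a_k}\le2\Lambda$, so that $\pi_k\le4\Lambda$. The identity
\[
H_{k+1}-Z_k=(e^{\mathcal L_k}-1)H_k-\int_0^1(e^{s\mathcal L_k}-1)P_k\,ds,
\]
together with $\|G_k\|_{a_k}\le T\pi_k$ and Eq.~(\ref{lie}), yields
\[
\|Z_{k+1}-Z_k\|_{a_{k+1}}\le48\Lambda T\pi_k/d_k,\qquad\pi_{k+1}\le96\Lambda T\pi_k/d_k .
\]
Thus $\pi_1\le CT$ and $\pi_{k+1}\le\pi_k/2$ for $k\ge1$. It follows that $\|Z_k-Z_0\|_{a_k}\le CT$ and $8\|G_k\|_{a_k}/d_k\le CT2^{-k}$. For small $T$ these bounds justify the use of Eq.~(\ref{lie}) and give $\|H_{k+1}\|_{a_{k+1}}\le2\Lambda$, which closes the induction. The last index is $a_{k_*+1}=5$.

Define the real (or self-adjoint) periodic observable $I(t)=e^{-\mathcal L_0}\cdots e^{-\mathcal L_{k_*}}Z_{k_*+1}$. By Eq.~(\ref{conj}),
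\[
R(t)\equiv\partial_tI+\{I,H\}=e^{-\mathcal L_0}\cdots e^{-\mathcal L_{k_*}}\{Z_{k_*+1},P_{k_*+1}\}.
\]
We estimate the bracket by Eq.~(\ref{bracket}) with $d=1$, and the exponentials by Eq.~(\ref{lie}) with the steps $d_k$. The index $a$ drops by at most 3, and the bounds $CT2^{-k}$ are summable. Finally, $Z_0$ differs from its value $\bar Z$ at the DL point by a one-body term of size $O(\eps)$. We conclude that, for some $c'>0$,
\begin{equation}\label{almost}
\|I(t)-\bar Z\|_1\le C\eps,\qquad\|R(t)\|_1\le Ce^{-c'\omega},
\end{equation}
where $\bar Z$ is $\cE$ or $\bar H$. Choose $c\le c'/2$, so that $te^{-c'\omega}\le C\eps$ for $t\le e^{c\omega}$.

\subsection{Confinement to the dimer}

In the mean-field case, Eq.~(\ref{almost}) gives $\cE(\psi(t))\le\cE_*+C\eps$. By Eq.~(\ref{mfgap}), $m_0(1-m_0)\le C\eps$. For small $\eps$ the continuous function $m_0(t)$ therefore cannot reach $1/2$, and (i) follows.

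In the quantum case a bound on the mean energy is not enough, because the atoms could tunnel together to another dimer. We control an exponential moment of the energy, in the spirit of Ref.~\cite{AKL}, and then use a bottleneck argument of the type in Ref.~\cite{YNL}.

Let $\beta=1/(16\Lambda)$, and let $A$ be $\bar H$ or $I(t)$, so that $\|A\|_1\le2\Lambda$. Equation (\ref{lie}) also holds for imaginary $s$, and gives
\begin{equation}\label{imag}
\|e^{\tau A}Fe^{-\tau A}\|\le2N\|F\|_1,\qquad0\le\tau\le\beta .
\end{equation}
Let $A'$ be the other one of the two operators. The $\tau$ derivative of $e^{\tau A}e^{-\tau A'}$ is $e^{\tau A}(A-A')e^{-\tau A}$ times this same product. Gronwall's inequality, with Eqs.~(\ref{almost}) and (\ref{imag}), then gives
\begin{equation}\label{compare}
\|e^{\beta\bar H}e^{-\beta I(t)}\|\le e^{CN\eps},\qquad\|e^{\beta I(t)}e^{-\beta\bar H}\|\le e^{CN\eps}.
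\end{equation}
The vector $\Xi=e^{\beta I(t)}\Psi(t)$ obeys
\[
\dot\Xi=-iH\Xi+\Big(\int_0^\beta e^{\tau I}R\,e^{-\tau I}d\tau\Big)\Xi ,
\]
so $\|\Xi(t)\|\le\exp(CNte^{-c'\omega})\|\Xi(0)\|$. Combining this with Eq.~(\ref{compare}) and the initial condition, we obtain
\begin{equation}\label{moment}
\|e^{\beta(\bar H-E_N)}\Psi(t)\|\le e^{CN\eps},\qquad0\le t\le e^{c\omega}.
\end{equation}

By Eq.~(\ref{qgap}), $\bar H-E_N\ge\delta N_0(N-N_0)/(N-1)$, and the two sides commute. Jensen's inequality and Eq.~(\ref{moment}) give
\begin{equation}\label{variance}
\langle N_0(N-N_0)\rangle\le C\eps N^2 .
\end{equation}
Let $\Pi$ project on $N_0=\lfloor N/2\rfloor$. On its range $\bar H-E_N\ge\delta N/4$. Hence, for small $\eps$,
\[
\|\Pi\Psi(t)\|\le e^{-\beta\delta N/4+CN\eps}\le e^{-\beta\delta N/8}.
\]
Let $Q$ project on $N_0>N/2$. The interaction commutes with $N_0$, and the one-body part of $H(t)$ changes $N_0$ by at most one. All the flux out of the range of $Q$ therefore passes through the range of $\Pi$, and
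\[
\Big|\frac{d\langle Q\rangle}{dt}\Big|\le2N\|h(t)\|\,\|\Pi\Psi(t)\|\le Ce^{-cN},
\]
after decreasing $c$ if necessary. Since $\langle Q\rangle=1$ initially, $1-\langle Q\rangle\le Cte^{-cN}$. The inequality
\[
1-N_0/N\le(1-Q)+2N_0(N-N_0)/N^2
\]
and Eq.~(\ref{variance}) now give Eq.~(\ref{main}). This proves C.

\section{SOC dynamical localization: exact driven solutions}

The hopping matrices in Eq.~(\ref{lab}) have determinant $\Gamma^2+\sigma^2/4>0$. No nonzero solution can therefore stay on a finite set of sites, since the equation just outside that set would force the amplitude on its last site to vanish. Tails are thus unavoidable at finite frequency. We show, by a continuation argument of the kind used for discrete breathers \cite{MA}, that they can stay small forever. For $\nu>0$ let $\|\psi\|_\nu^2=\sum_je^{2\nu|j|}m_j$.

\medskip
{\bf D.} {\it Let $g<g_c$, excluding the case in which both $4\Omega_0=g_1-g_2$ and $4\kappa=g_1+g_2$. Let $\phi$ be a ground state on dimer $0$, and let $\nu>0$. For $\eps\le\eps_0(\nu)$, Eq.~(\ref{rot}) has a unit-norm solution with $\psi(t+T)=e^{-i\mu T}\psi(t)$, $\mu$ real, and
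\begin{equation}\label{forever}
\sup_{t\in\mathbb R}\|e^{i\mu t}\psi(t)-\phi\|_\nu\le C_\nu\,\eps .
\end{equation}}

We first check that $\phi$ is nondegenerate. With $z=2x-1$, $\Omega'=\Omega_0-(g_1-g_2)/4$ and $\bar g=(g_1+g_2)/4$, one has
\[
\cE_1={\rm const}+\Omega'z-\kappa\sqrt{1-z^2}-\bar gz^2/2 .
\]
A global minimum satisfies $\Omega'z\le0$. If $z\ne0$, stationarity gives $\kappa(1-z^2)^{-1/2}-\bar g=-\Omega'/z\ge0$. The second derivative $\kappa(1-z^2)^{-3/2}-\bar g$ is then positive. If $z=0$, then $\Omega'=0$ and the second derivative $\kappa-\bar g$ is nonnegative; it vanishes only in the excluded case. The minimum in the relative phase is nondegenerate because $\kappa>0$.

Write $\nabla\cE=\partial\cE/\partial\psi^*$, so that $\nabla\cE(\phi)=\mu_*\phi$ with $\mu_*$ real. Let $\mathcal H$ be the real-linear derivative of $\nabla\cE-\mu_*\psi$ at $\phi$. It is block diagonal in the dimers, with identical blocks for $|j|\ge2$. On dimer $0$ its quadratic form is positive definite on $\phi^\perp$, by the preceding paragraph. For a unit vector $\xi$ on another dimer, applying Eq.~(\ref{mfgap}) to $\sqrt{1-\tau^2}\phi+\tau\xi$ and letting $\tau\to0$ gives ${\rm Re}\langle\xi,\mathcal H\xi\rangle\ge\delta_0$. The compression of $\mathcal H$ to $\phi^\perp$ is therefore invertible in the norm $\|\cdot\|_\nu$.

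The vector field in Eq.~(\ref{rot}) is smooth in this norm, with bounds uniform in $\omega$ on bounded sets. Its period map thus satisfies $\Phi(\psi)=\psi-iT\nabla\cE(\psi)+O(T\eps)$ in $C^1$ near $\phi$. For real $\mu,\lambda$ consider the system
\begin{equation}\label{fixed}
\frac iT\big[e^{(\lambda+i\mu)T}\Phi(\psi)-\psi\big]=0,\qquad\|\psi\|^2=1,\qquad{\rm Im}\langle\phi,\psi\rangle=0 .
\end{equation}
Up to an error $O(\eps)$ in $C^1$, the first equation is $\nabla\cE(\psi)+(i\lambda-\mu)\psi=0$. The limiting system has the solution $(\psi,\mu,\lambda)=(\phi,\mu_*,0)$.

Its linearization there is invertible. The two scalar equations fix the component of the variation of $\psi$ along $\phi$. The projection of the first equation on $\phi^\perp$ fixes the remaining components, and its projection on $\phi$ fixes the variations of $\mu$ and $\lambda$. The contraction mapping theorem now gives a solution of Eq.~(\ref{fixed}) within $O(\eps)$ of $(\phi,\mu_*,0)$.

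Since $\Phi$ conserves the norm, $\lambda=0$. By gauge invariance, $e^{i\mu t}\psi(t)$ is then $T$-periodic. It varies by $O(T)$ within a period, which proves Eq.~(\ref{forever}).

\section{Discussion and conclusions}

The attractive example of Ref.~\cite{AS} has $g_1=g_2=g=0.8$ and $\Omega_0=0.8$. It lies on the line $g=\sqrt{g_1g_2}$, which is included in statements A--D. At every DL point with $\kappa>0$ its ground state is therefore exactly a dimer, both in mean field and for every $N\ge2$. The approximate localization reported there near the DL points is made quantitative by Eqs.~(\ref{main}) and (\ref{forever}), which hold for the non-averaged dynamics. The transition at $g_c$ is a new prediction. It could be seen in site-resolved images as a change from two occupied lattice sites to three.

The results have some limits. Statements C and D concern sufficiently high frequency and small detuning, and their constants have not been optimized. Equation (\ref{main}) gives a long lifetime only when $N$ is also large. We have bounded the quantum threshold $g_c(N)$ but have not computed it, and we have not treated repulsive intraspecies interactions or higher lattice bands.

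In conclusion, we have determined when the attractive ground state at a DL point is a single dimer, with an exact phase boundary in mean field and a binding inequality valid for every atom number. The same inequalities control the full driven dynamics. They keep all but a fraction $O(\eps)$ of the atoms on one dimer for times up to $\eps\,e^{c\min(N,\omega)}$, and in mean field they lead to exact solutions localized for all times.

\end{document}
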